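\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Dem}{\operatorname{Dem}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
\Large\bf Equivariant quantum $K$-theory of flag varieties\\ and infinite reduced words
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\renewcommand{\abstractname}{Résumé}
\begin{abstract}
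Nous étendons à tous les degrés quantiques la formule de Graham et Willems pour les restrictions des classes de Schubert aux points fixes, sur toute variété de drapeaux $G/P$ de dimension finie. Un mot réduit infini du groupe de Weyl affine y remplace la décomposition réduite du point fixe.
\end{abstract}

\renewcommand{\abstractname}{Abstract}
\begin{abstract}
We compute the restrictions of Schubert classes to fixed points in the equivariant quantum $K$-theory of $G/P$, for every semisimple $G$, every parabolic $P$ and every degree. They are sums, without cancellation, over subwords of an infinite reduced word (Theorem 1). This is a closed formula for Givental's fundamental solution, and its degree zero part is the formula of Graham and Willems. Finite words give the values of the Schubert classes under the ring homomorphisms that deform the restrictions (Theorem 2). Both results come from localization on a space of sections. The same method gives a quantum version of Billey's formula (Theorem 3).
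\end{abstract}

\bigskip

The subword formula for the restriction of a Schubert class to a fixed point is due to Andersen, Jantzen and Soergel \cite{AJS} and Billey \cite{Bi} in cohomology, and to Willems \cite[Théorème 1]{Wi} and Graham \cite{Gr} in $K$-theory. It has been extended to hyperbolic cohomology \cite{LZ,LZZ}, to stable bases \cite{SZZ} and to elliptic classes \cite{LXZ}. None of these extensions involves curves of positive degree. On the quantum side, the case of the class $1$ is the $J$-function. Givental and Lee \cite{GL} computed it for $SL_n/B$. Braverman and Finkelberg \cite{BF} treated $G/B$ in simply laced types, and related it to limits of slices in the affine Grassmannian.

The link between quantum and affine Schubert calculus was found by Peterson. It was proved in \cite{LS} for cohomology, and by Kato \cite{Ka} and Chow and Leung \cite{CL} for $K$-theory. Our spaces of sections follow \cite{CL}, and Proposition 3 is a variant of the geometric step of that paper. The factorization in Proposition 4 is the usual one for shift operators \cite{BMO,Ir}. The step taken here is to keep the loop rotation and send the coweight to infinity. This isolates one factor, which the affine case of the Graham--Willems formula then computes. To my knowledge the resulting formulas are new.

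\section{Preliminaries and notation}

Let $G$ be a connected, simply connected, semisimple complex group, with maximal torus $T$ and opposite Borel subgroups $B$, $B^-$. We write $\Delta=\Delta_+\cup\Delta_-$ for the roots, $\alpha_1,\dots,\alpha_r$ for the simple roots, $W$ for the Weyl group and $\Lambda$ for the coroot lattice. Let $\FF$ be the fraction field of the representation ring $R[T]$.

Let $P\supset B$ be the proper parabolic subgroup attached to $J\subset\{1,\dots,r\}$. Its Levi subgroup has roots $\Delta_P$, Weyl group $W_P$ and coroot lattice $\Lambda_P$. The $T$-fixed points of $X=G/P$ are indexed by the set $W^P$ of shortest representatives of $W/W_P$. The weights of $T_vX$ form the set $\Delta_v=v(\Delta_-\setminus\Delta_P)$.

A \emph{degree} is an element $d=\sum_{i\notin J}d_i\alpha_i^\vee$ of $H_2(X)=\Lambda/\Lambda_P$ with all $d_i\ge0$. Degrees are ordered coordinatewise. We put $|d|=\sum d_i$ and $c_1(d)=\pair{\sum_{\alpha\in\Delta_+\setminus\Delta_P}\alpha}{d}$. Each degree has a unique lift $\tilde d\in\Lambda$ with $\pair{\alpha}{\tilde d}\in\{0,-1\}$ for all $\alpha\in\Delta_P\cap\Delta_+$ \cite{Wo}. We fix $\lambda_0\in\Lambda$ with $\pair{\alpha_i}{\lambda_0}=0$ for $i\in J$ and $\pair{\alpha_i}{\lambda_0}<0$ for $i\notin J$. An integer $k$ is \emph{large for $d$} if $k>|d|$ and $\pair{\alpha_i}{k\lambda_0+\tilde e}<0$ for all $i\notin J$ and all degrees $e\le d$.

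The affine root $\alpha+m\delta$, where $\alpha\in\Delta$ and $m\in\mathbb Z$, has \emph{level} $m$. It is positive if $m>0$, or if $m=0$ and $\alpha\in\Delta_+$. The affine Weyl group $\widehat W=W\ltimes\Lambda$ fixes $\delta$, and its translations act by
\[
t_\xi(\alpha+m\delta)=\alpha+(m+\pair\alpha\xi)\delta .
\]
Its reflections are $s_{\alpha+m\delta}=t_{m\alpha^\vee}s_\alpha$. It is a Coxeter group, with length $l$, whose simple roots are the $\alpha_i$ and the $\delta-\theta$, for $\theta$ the highest root of a simple factor.

Let $\Inv(y)=\{\beta>0: y^{-1}\beta<0\}$. A reduced word $y=s_{i_1}\cdots s_{i_l}$ lists this set as
\[
\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}\qquad(1\le j\le l).
\]
The word extends to a reduced word of $y'$ exactly when $\Inv(y)\subset\Inv(y')$. For $\lambda\in\Lambda$, let $y_\lambda$ be the shortest element of $t_\lambda W$. Then $y_\lambda(\Delta_+)$ is the set of positive roots of the form $\alpha+\pair\alpha\lambda\delta$, and
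\begin{equation}\label{inv}
\Inv(y_\lambda)=\{\alpha+m\delta>0 : m<\pair\alpha\lambda\}.
\end{equation}
The Demazure product $*$ is the associative product with $x*s=\max(x,xs)$ for $s$ simple. If $E$ is a finite set of positions in a word, $\Dem(E)$ is the Demazure product of the letters in these positions.

A point $c$ of the affine Grassmannian $G((z))/G[[z]]$ is a $G$-bundle $\cE_c$ on $\PP^1$, trivialized over $\PP^1\setminus\{0\}$. The group $G[z^{-1}]$ acts by changing the trivialization. Let $I^-=\{g\in G[z^{-1}]:g(\infty)\in B^-\}$. The bundle at $c=z^\lambda$ comes from the $T$-bundle that attaches $\cO(-\pair\omega\lambda)$ to a character $\omega$. We write $\cP_\lambda$ for the induced $P$-bundle. The torus $\widehat T=T\times\mathbb C^*$ acts on all these objects, the function $z$ having weight $\delta$. We put
\[
q=e^{-\delta}.
\]

We use the following known result.

\begin{prop}
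Let $\lambda,\mu\in\Lambda$, let $\Omega=G[[z]]z^\lambda$, and suppose that $Y=\Omega\cap\overline{I^-z^\mu}$ is not empty. Then $Y$ is irreducible, has codimension $l(y_\mu)$ in $\Omega$, and has rational singularities. For any reduced word of $y_\lambda$, the class $[\cO_Y]\in K_{\widehat T}(\Omega)$ satisfies
\[
[\cO_Y](z^\lambda)=(-1)^{l(y_\mu)}\sum_{\Dem(E)=y_\mu}\ \prod_{j\in E}(e^{-\beta_j}-1).
\]
\end{prop}

Indeed, the preimage of $Y$ in the affine flag variety is open in a Richardson variety. Irreducibility and the Tor-independence of the intersection are in \cite{Ku}, and rational singularities in \cite{KS}. The formula is that of \cite{Wi,Gr} for an affine Kac--Moody group; see \cite{LSS} for its form in terms of structure sheaves. If $G$ is not simple, one takes products.

\section{Equivariant quantum $K$-theory of flag varieties}

For $w\in W^P$, let $\cO^w\in K_T(X)$ be the class of the structure sheaf of $X^w=\overline{B^-wP}/P$. In particular $\cO^1=1$. We write $\tau(v)$ for the restriction of $\tau\in K_T(X)$ to $v\in W^P$. For a reduced word of $v$, the Graham--Willems formula reads
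\begin{equation}\label{GW}
\cO^w(v)=(-1)^{l(w)}\sum_{\Dem(E)=w}\ \prod_{j\in E}(e^{-\beta_j}-1).
\end{equation}
In \cite{Wi} it is stated on $G/B$ for the functions $\psi^w(v)=(-1)^{l(w)}e^{\rho-v\rho}\cO^w(v)$.

For $d\neq0$, let $M_d(v)\subset\overline M_{0,2}(X,d)$ be the stack of stable maps that send the first marked point to $v$. It is smooth and proper. Let $L$ be the cotangent line at that point. The \emph{restriction of degree $d$} is
\[
S_d(\tau)(v)=\chi\Bigl(M_d(v),\frac{\ev_2^*\tau}{1-qL}\Bigr),\qquad S_0(\tau)(v)=\tau(v).
\]
The series $S=\sum_dQ^dS_d$ is Givental's fundamental solution, and $S(1)$ is the $J$-function. By localization, $S_d(\tau)(v)$ is a rational function of $q$. We expand it at $q=\infty$, as an element of $\FF((q^{-1}))$.

Let $\star$ be the quantum product \cite{Gi,Le}. The algebra $(K_T(X)\otimes\FF)[[Q]]$ reduces modulo $Q$ to a product of copies of $\FF$, and its idempotents lift. Hence there is a unique homomorphism of $\FF[[Q]]$-algebras
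\[
\res_v:\bigl((K_T(X)\otimes\FF)[[Q]],\star\bigr)\longrightarrow\FF[[Q]]
\]
that reduces to $\tau\mapsto\tau(v)$. Together, the $\res_v$ identify $\star$ with the pointwise product of functions on $W^P$.

A \emph{$v$-word} is an infinite sequence $s_{i_1},s_{i_2},\dots$ of simple reflections of $\widehat W$ whose prefixes are reduced and whose roots $\beta_1,\beta_2,\dots$ form the set
\[
\widehat\Delta_v=\{\alpha+m\delta>0:\alpha\in\Delta_v\}.
\]
Such words exist. By \eqref{inv}, the sets $\Inv(v)\subset\Inv(y_{v\lambda_0})\subset\Inv(y_{2v\lambda_0})\subset\cdots$ exhaust $\widehat\Delta_v$, so any reduced word of $v$ extends to a $v$-word. For a finite set $D$ of positions, put
\[
u(D)=\Dem(\{1,\dots,m\}\setminus D)\cdot(s_{i_1}\cdots s_{i_m})^{-1}\qquad(m\gg0).
\]
Lemma 1 below shows that this does not depend on $m$. Finally, let $x_{w,d}$ be the shortest element of $wt_{\tilde d}W_P$. For $P=B$ it is $wt_d$.

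\begin{theo}
Let $v,w\in W^P$ and let $d$ be a degree. For every $v$-word,
\begin{equation}\label{main}
S_d(\cO^w)(v)=(-1)^{l(w)+c_1(d)}\prod_{\beta\in\Inv(v)}(e^{-\beta}-1)\ \sum_D\ \prod_{j\in D}\frac1{e^{-\beta_j}-1},
\end{equation}
where $D$ runs over the finite sets such that $u(D)v=x_{w,d}$. Each of these sets has at most $l(v)-l(w)+c_1(d)$ elements.
\end{theo}

A root of level $m$ contributes a factor of order $m$ in $q^{-1}$, so the sum converges in $\FF((q^{-1}))$. Its terms cannot cancel, since $1/(e^{-\beta}-1)=e^\beta+e^{2\beta}+\cdots$.

There is also a version with finite words. For an integer $k$, put
\begin{equation}\label{lm}
\lambda=kv\lambda_0,\qquad \mu=w(k\lambda_0+\tilde d).
\end{equation}
Choose a reduced word of $y_\lambda$. Let $Z^k_d(w,v)$ be the right side of \eqref{main} for this finite word, where $D$ now runs over the complements of the sets $E$ with $\Dem(E)=y_\mu$.

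\begin{theo}
If $k$ is large for $d$, then $Q^d$ has the same coefficient in
\[
\frac{S(\cO^w)(v)}{S(1)(v)}\qquad\text{and in}\qquad\frac{\sum_{e\le d}Z^k_e(w,v)\,Q^e}{\sum_{e\le d}Z^k_e(1,v)\,Q^e}.
\]
This coefficient has no pole at $q=1$. Its value there is the coefficient of $Q^d$ in $\res_v(\cO^w)$.
\end{theo}

Here are three examples.

Take $d=0$ and a $v$-word that starts with a reduced word of $v$. The left side of \eqref{main} does not involve $q$. As nothing cancels, every $D$ lies in $\{1,\dots,l(v)\}$. For such a set, $u(D)v=\Dem(\{1,\dots,l(v)\}\setminus D)$. So \eqref{main} is \eqref{GW}, term by term.

Take $X=\PP^r$, $v=w=1$ and $d=1$. The $v$-word is periodic, with period $s_0s_r\cdots s_1$, where $s_0=s_{\delta-\theta}$. The elements $a_j=e^{-\beta_j}$ satisfy $a_{j+r}=qa_j$. The sets $D$ are the intervals with $r+1$ elements, and the intervals with $r$ elements that do not contain $1$. With $g_j=\prod_{i=j}^{j+r-1}(1-a_i)^{-1}$, the formula gives
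\[
\sum_{j\ge1}\frac{g_j-qg_{j+1}}{1-q}-\sum_{j\ge2}g_j=\frac{1}{(1-q)\prod_{\alpha\in\Delta_+\setminus\Delta_P}(1-qe^\alpha)}.
\]
This is the known degree one term of the $J$-function.

Take $X=\PP^1$, $W=\{1,s\}$ and $v=1$. Put $g=(1-e^\alpha)^{-1}$ and $l=l(y_\lambda)$. Theorem 2 gives
\[
\res_1(\cO^s)=\frac{gQ+g\bigl((l-2)g^2-(l-3)g\bigr)Q^2+\cdots}{1+\bigl((l-1)g^2-(l-2)g\bigr)Q+\cdots}=gQ+(g^2-g^3)Q^2+\cdots.
\]
This agrees with the relation $\cO^s\star\cO^s=(1-e^{-\alpha})\cO^s+e^{-\alpha}Q$.

We first show that the right side of \eqref{main} is the limit of the finite sums $Z^k_d(w,v)$. We then compute these sums geometrically. The notation \eqref{lm} is kept throughout.

\section{Independence of the choice of a $v$-word}

Fix a $v$-word, and put $p_m=s_{i_1}\cdots s_{i_m}$.

\begin{lem}
Let $D\subset\{1,\dots,m_0\}$. The element $u(D)$ is well defined. For $k\gg0$, extend the first $m_0$ letters to any reduced word of $y_\lambda$. In that word, the complement of $D$ has Demazure product $u(D)y_\lambda$.
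\end{lem}

\begin{proof}
For $m\ge m_0$, put $x_m=\Dem(\{1,\dots,m\}\setminus D)$ and $u_m=x_mp_m^{-1}$. We have $x_m\alpha_{i_{m+1}}=u_m\beta_{m+1}$. If this root is positive, then $l(x_{m+1})=l(x_m)+1$ and $u_{m+1}=u_m$. Otherwise $x_{m+1}=x_m$. Since $x_m=x_{m_0}*(p_{m_0}^{-1}p_m)$ has length at least $m-m_0$, the second case occurs at most $l(x_{m_0})$ times. So there is $m_1\geq m_0$ such that $u_m=u(D)$ and $u(D)\beta_{m+1}>0$ for all $m\ge m_1$.

For $k\gg0$ we have $\Inv(p_{m_1})\subset\Inv(y_\lambda)\subset\widehat\Delta_v$. The Demazure product in the statement is then
\[
x_{m_0}*(p_{m_0}^{-1}y_\lambda)=x_{m_1}*(p_{m_1}^{-1}y_\lambda).
\]
Compute the right side one letter at a time. Since $u(D)$ keeps $\widehat\Delta_v\setminus\Inv(p_{m_1})$ positive, only the first case above occurs. The result is $u(D)y_\lambda$.
\end{proof}

\begin{lem}
Let $u\in\widehat W$. For $k\gg0$, we have $uy_\lambda=y_\mu$ if and only if $uv=x_{w,d}$.
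\end{lem}

\begin{proof}
Write $uv=w't_\xi$ with $w'\in W$, so that $uy_\lambda W=t_{w'(k\lambda_0+\xi)}W$. For $k\gg0$ this coset is $t_\mu W$ exactly when $w'\lambda_0=w\lambda_0$ and $w'\xi=w\tilde d$. These two conditions say that $uv\in wt_{\tilde d}W_P$.

Next, $uy_\lambda$ is shortest in its $W$-coset exactly when $u$ keeps $y_\lambda(\Delta_+)$ positive. This set consists of $v(\Delta_P\cap\Delta_+)$ and of roots of level at least $k$. For $k\gg0$ the latter stay positive. What remains is the condition that $uv$ is shortest in its $W_P$-coset.
\end{proof}

Now let $k$ be large for $d$, and let $\Omega$ and $Y$ be as in Proposition 1. The tangent space $T_{z^\lambda}\Omega$ has the weights $\alpha+m\delta$ with $\alpha\in\Delta_v$ and $0\le m<\pair\alpha\lambda$. We count $\Inv(y_\mu)$ by \eqref{inv}. For $\alpha\in\Delta_-\setminus\Delta_P$, the root $w\alpha$ contributes $\pair{\alpha}{k\lambda_0+\tilde d}$ elements, or one fewer if $w\alpha<0$. The other roots contribute nothing, by the choice of $\tilde d$ and because $w\in W^P$. Therefore
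\begin{equation}\label{length}
l(y_\mu)=\dim\Omega-\dim X-c_1(d)+l(w),\qquad l(y_\lambda)-l(y_\mu)=l(v)-l(w)+c_1(d).
\end{equation}
We will see in Proposition 3 that $Y$ is not empty. Proposition 1 and \eqref{length} then give
\begin{equation}\label{Z}
Z^k_d(w,v)=\frac{[\cO_Y](z^\lambda)}{\varepsilon},\qquad\text{where }\ \varepsilon=\prod_{\beta\in\Inv(y_\lambda)\setminus\Inv(v)}(1-e^{-\beta}).
\end{equation}
In particular, $Z^k_d(w,v)$ does not depend on the reduced word of $y_\lambda$.

\begin{prop}
The right side of \eqref{main} equals $\lim_{k\to\infty}Z^k_d(w,v)$ in $\FF((q^{-1}))$, so it does not depend on the $v$-word. Every $D$ that occurs in it has at most $l(v)-l(w)+c_1(d)$ elements.
\end{prop}

\begin{proof}
Given $M$, choose $m_0$ so that $\beta_j$ has level at least $M$ for all $j>m_0$. For $k\gg0$, compute $Z^k_d(w,v)$ with a reduced word that extends the first $m_0$ letters of the $v$-word. Modulo $q^{-M}$, only subsets of $\{1,\dots,m_0\}$ contribute to either sum. By Lemmas 1 and 2, the same subsets occur in both when $k\gg0$. Finally, $\Dem(E)=y_\mu$ forces $|E|\ge l(y_\mu)$, so \eqref{length} bounds $|D|$.
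\end{proof}

\section{Equivariant $K$-theory of spaces of sections}

Let $k$ be large for $d$, and put $\nu=k\lambda_0$, so that $\Omega=G[[z]]z^\nu$. A map $f$ from a curve $\Sigma$ to $\cE_c/P$ defines a $P$-bundle on $\Sigma$. We say that $f$ has \emph{class} $\xi\in\Lambda/\Lambda_P$ if the line bundle attached to each character $\omega$ of $P$ has degree $-\pair\omega\xi$. A curve of degree $e$ in a fibre has class $e$.

Let $\cM_d$ be the stack of pairs $(c,f)$ of the following kind. The point $c$ lies in $\Omega$, and $f:\Sigma\to\cE_c/P$ is a one-pointed stable map of genus zero and class $\nu+d$. The composite $h:\Sigma\to\PP^1$ has degree one and sends the marked point to $\infty$. This is a Deligne--Mumford stack with an action of $G\times\mathbb C^*$. It has a proper map $\pi:\cM_d\to\Omega$. The trivialization at $\infty$ gives an evaluation map $\ev:\cM_d\to X$. Both maps are equivariant, with $\mathbb C^*$ acting trivially on $X$.

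The stack $\cM_d$ is not empty: over $z^\nu$, attach a curve of degree $d$ to the constant section $1\in W^P$.

\begin{prop}
The stack $\cM_d$ is smooth. The map $\pi$ sends $\ev^{-1}(X^w)$ birationally onto $Y$, and $\pi_*\ev^*\cO^w=[\cO_Y]$ in $K_{\widehat T}(\Omega)$.
\end{prop}

\begin{proof}
The space $H^1(\PP^1,\ad\cE_c)$ is the quotient of $\mathfrak g((z))$ by $\mathfrak g[z^{-1}]+\operatorname{Ad}(c)\mathfrak g[[z]]$, and $T_c\Omega$ is spanned by the action of $\mathfrak g[[z]]$. So the Kodaira--Spencer map is onto, and $\Omega\to\Bun_G$ is smooth.

Let $\mathfrak M$ be the stack of one-pointed prestable curves of genus zero with a map $h$ as above. It is smooth of dimension zero, and $\Sigma=\PP^1$ is a dense open point of it. Let $\Theta$ be the vertical tangent bundle of $\cE_c/P\to\PP^1$. The obstructions for $\cM_d\to\mathfrak M$ lie in the cokernel of
\[
T_c\Omega\longrightarrow H^1(\PP^1,\ad\cE_c)=H^1(\Sigma,h^*\ad\cE_c)\longrightarrow H^1(\Sigma,f^*\Theta).
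\]
The second arrow is onto, because $f^*\Theta$ is a quotient of $h^*\ad\cE_c$. Hence $\cM_d\to\mathfrak M$ is smooth. By Riemann--Roch, $\cM_d$ has pure dimension
\[
\dim\Omega+\chi(\Sigma,f^*\Theta)=\dim X+c_1(d).
\]

Being $G$-equivariant, $\ev$ is a locally trivial fibration with smooth fibres. So $\cM^w=\ev^{-1}(X^w)$ is not empty, has rational singularities, and has class $\ev^*\cO^w$. By \eqref{length}, it has pure dimension $\dim\Omega-l(y_\mu)$.

Put $\mu_0=\nu+\tilde d$. This coweight is antidominant, and it is strictly negative on $\Delta_+\setminus\Delta_P$. The locus $\Sigma=\PP^1$ is dense in $\cM_d$. It equals $\Omega\times_{\Bun_G}\Bun_P^{\nu+d}$, where $\Bun_P^{\nu+d}$ is the stack of $P$-bundles of class $\nu+d$. So it is smooth over $\Bun_P^{\nu+d}$. The latter stack is smooth and connected, since $\pi_1(P)=\Lambda/\Lambda_P$. The bundle $\cP_{\mu_0}$ is an open point of it, because $\ad\cP_{\mu_0}$ is a sum of line bundles of degree at least $-1$. It follows that the sections whose $P$-bundle is isomorphic to $\cP_{\mu_0}$ form a dense open substack $\cM^\circ$. As $\cM^\circ$ is $G$-stable, it is dense in each fibre of $\ev$. Thus $\cM^\circ\cap\cM^w$ is dense in $\cM^w$.

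A point of $\cM^\circ$ has the form $c=gz^{\mu_0}$, $f(z)=g(z)P$, with $g\in G[z^{-1}]$. The stabilizer of $z^{\mu_0}$ in $G[z^{-1}]$ preserves the Harder--Narasimhan reduction. That is, its elements take values in the parabolic subgroup with roots $\{\alpha:\pair\alpha{\mu_0}\le0\}$, which lies in $P$. So $c$ determines $f$, and $\pi$ is injective on $\cM^\circ$.

If the point also lies in $\cM^w$, then $g(\infty)\in\overline{B^-wB}$. The group $B$ fixes $z^{\mu_0}$, and $g\,g(\infty)^{-1}\in I^-$. Hence $c\in\overline{I^-z^\mu}$. By density, $\pi(\cM^w)\subset Y$.

So $Y$ is not empty. By Proposition 1 it is irreducible, of the same dimension as $\cM^w$. Since $\pi$ is proper and injective on a dense open substack of $\cM^w$, the map $\cM^w\to Y$ is birational. The coarse space of $\cM^w$ has rational singularities, and so has $Y$. Therefore $R\pi_*\cO_{\cM^w}=\cO_Y$.
\end{proof}

For $\tau\in K_T(X)$, put $A_d(\tau)=(\pi_*\ev^*\tau)(z^\lambda)/\varepsilon$. By \eqref{Z} and Proposition 3,
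\begin{equation}\label{A}
A_d(\cO^w)=Z^k_d(w,v).
\end{equation}

\begin{prop}
There are rational functions $R^k_e$, independent of $\tau$ and $d$, such that
\[
A_d(\tau)=\sum_{e\le d}S_{d-e}(\tau)(v)\,R^k_e .
\]
We have $R^k_0=1$. For $e\ne0$, the order of $R^k_e$ in $q^{-1}$ is at least $k/|e|-1$.
\end{prop}

\begin{proof}
We apply the localization formula to $\pi$ at the isolated fixed point $z^\lambda$. As usual, we pass to a finite cover of $\widehat T$ to allow fractional weights.

\emph{Fixed points.} A fixed point over $z^\lambda$ consists of an invariant section, with trees attached over $0$ and $\infty$. Away from $0$ the section is constant, equal to some $v'\in W^P$. Its class is that of $v'^{-1}\lambda=k(\lambda_0+\xi)$, where $\xi$ is a sum of positive coroots. If $\xi\notin\Lambda_P$, then $|d|\ge k$, which is excluded. So $\xi\in\Lambda_P$, and $\xi$ is orthogonal to $\lambda_0$. Since $\lambda_0+\xi$ and $\lambda_0$ have the same norm, $\xi=0$ and $v'=v$.

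Let $M'_e(v)\subset\overline M_{0,1}(X,e)$ be the fibre of evaluation over $v$, with cotangent line $L'$. We have shown that the fixed locus over $z^\lambda$ is the disjoint union, for $e\le d$, of the fixed loci of
\[
M_{d-e}(v)\times M'_e(v).
\]
A factor of degree zero is to be read as a point. The first factor describes the tree over $\infty$, and $\mathbb C^*$ acts trivially on it. The second describes the tree over $0$. The action on it is obtained from that of $T$ by the substitution
\begin{equation}\label{shift}
\omega\longmapsto\omega+\pair\omega\lambda\delta .
\end{equation}

\emph{Tangent spaces.} Write $T_{z^\lambda}\Omega=T_vX\oplus N$. The weights of $N$ form the set $\Inv(y_\lambda)\setminus\Inv(v)$, so the $K$-theoretic Euler class of $N$ is $\varepsilon$. Along the constant section $v$, the bundle $\Theta$ is $\bigoplus_{\alpha\in\Delta_v}\cO(-\pair\alpha\lambda)$. It has $H^0=0$ and $H^1=N$. The tangent class of $\cM_d$ is $T\Omega+R\Gamma(\Sigma,f^*\Theta)+T\mathfrak M$. When we split $\Sigma$ at the nodes on the section, the two copies of $N$ cancel. On $M_{d-e}(v)\times M'_e(v)$ there remains
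\[
T_vX+\bigl[TM_{d-e}(v)+q^{-1}L^{-1}\bigr]+\bigl[TM'_e(v)+qL'^{-1}+q\bigr].
\]
Here $q^{-1}L^{-1}$ and $qL'^{-1}$ smooth the nodes over $\infty$ and $0$, and $q$ moves the second node. A bracket is omitted when its degree is zero.

In the localization formula, the Euler class of $T_vX$ cancels against the same factor for $\Omega$. The sum over the fixed components of $M_{d-e}(v)$ gives $S_{d-e}(\tau)(v)$. We define $R^k_e$ as the sum over the fixed components of $M'_e(v)$. This proves the identity, with $R^k_0=1$.

\emph{The estimate.} Let $e\neq0$. The term of $R^k_e$ attached to a fixed component is the Euler characteristic of a product of inverse Euler classes, one for each nonzero weight $\gamma$ in the second bracket. Suppose that $e^{-\gamma}$ contains $q^a$. If $a\le0$, the corresponding factor has order at least $0$ in $q^{-1}$. If $a>0$, it has order at least $a$. So it suffices to find one weight with $a\ge k/|e|-1$.

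Starting from the section, follow the tree over $0$ to a first component $C$ that is not contracted. It covers a $T$-stable curve through $v$, with some degree $m\le|e|$. That curve has a tangent weight $\alpha\in\Delta_v$ at $v$. At the node through which we reach $C$, the tangent weight of $C$ is $\gamma_C=(\alpha+\pair\alpha\lambda\delta)/m$, by \eqref{shift}. The other branch of this node is either contracted or is the section. Smoothing the node therefore has weight $\gamma_C$ or $\gamma_C-\delta$. Since $\pair\alpha\lambda\ge k$, this weight has $a\ge k/|e|-1$.
\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem 1]
By \eqref{A} and Proposition 4,
\[
Z^k_d(w,v)=S_d(\cO^w)(v)+\sum_{0\ne e\le d}S_{d-e}(\cO^w)(v)\,R^k_e .
\]
As $k\to\infty$, the last sum tends to zero in $\FF((q^{-1}))$. Proposition 2 identifies the limit of the left side.
\end{proof}

\begin{proof}[Proof of Theorem 2]
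We work modulo the monomials $Q^e$ with $e\not\le d$, and we drop $v$ from the notation. Put $A(\tau)=\sum Q^eA_e(\tau)$ and $R=\sum Q^eR^k_e$. Proposition 4 says that $A(\tau)=S(\tau)R$. The series $R$, $S(1)$ and $A(1)$ have constant term $1$. Hence
\[
\sigma(\tau):=\frac{S(\tau)}{S(1)}=\frac{A(\tau)}{A(1)} .
\]
With \eqref{A}, this is the first assertion. Each $\varepsilon A_e(\tau)$ is a Laurent polynomial in $q$, and $\varepsilon$ is nonzero at $q=1$. So $\sigma(\tau)$ is regular at $q=1$.

Extend $\sigma$ linearly over $\FF[[Q]]$. Then $\sigma(1)=1$, and $\sigma(\tau)\equiv\tau(v)$ modulo $Q$. It remains to prove that $\sigma(\tau\star\phi)=\sigma(\tau)\sigma(\phi)$ at $q=1$. We may assume that $\phi$ is the class of a homogeneous bundle $G\times^PV$, since such classes span $K_T(X)\otimes\FF$.

Define $S(\tau,\phi)$ like $S(\tau)$, but on $\overline M_{0,3}(X,e)$ for all $e\geq0$, and with the extra factor $\ev_3^*\phi$. The quantum differential equation of Givental and Lee states that
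\begin{equation}\label{qde}
(1-q)\,S(\tau,\phi)=S(\tau\star\phi).
\end{equation}
It follows from the WDVV and string equations, which hold equivariantly; see \cite{Gi,Le} and \cite[\S2]{IMT}.

Add to $\cM_e$ a second marked point, with no condition on its position. The new stack is proper over $\Omega$, and it is smooth by the argument of Proposition 3. Define $A(\tau,\phi)$ like $A(\tau)$ on these stacks, inserting the bundle $\cE\times^PV$ at the new point. It is regular at $q=1$ for the same reason as $A(\tau)$.

Now repeat the localization of Proposition 4. At a fixed point, the new marked point lies over $\infty$ or over $0$. In the first case, the factor at $\infty$ becomes $S(\tau,\phi)$ and the factor at $0$ is unchanged. In the second case, only the factor at $0$ changes. Thus
\[
A(\tau,\phi)=S(\tau,\phi)R+S(\tau)R',
\]
where $R'$ does not depend on $\tau$. Using \eqref{qde} for $\tau$ and for $1$, we obtain
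\begin{align*}
\sigma(\tau\star\phi)-\sigma(\tau)\sigma(\phi)
&=(1-q)\,\frac{S(\tau,\phi)S(1)-S(\tau)S(1,\phi)}{S(1)^2}\\
&=(1-q)\,\frac{A(\tau,\phi)A(1)-A(\tau)A(1,\phi)}{A(1)^2}.
\end{align*}
This vanishes at $q=1$. Since $d$ is arbitrary, $\sigma|_{q=1}$ is a ring homomorphism. By uniqueness it is $\res_v$.
\end{proof}

\section{The formula in cohomology}

Choose a $v$-word that has every $y_{kv\lambda_0}$ as a prefix. We evaluate weights at a real cocharacter of $\widehat T$ on which all positive affine roots are positive and no nonzero weight vanishes.

\begin{theo}
Let $d\ne0$ and $n=l(v)-l(w)+c_1(d)$. Then
\[
\int_{M_d(v)}\frac{\ev_2^*[X^w]}{\delta-c_1(L)}=\prod_{\beta\in\Inv(v)}\beta\ \sum\frac1{\beta_{j_1}\cdots\beta_{j_n}} .
\]
The sum runs over all $j_1<\dots<j_n$ such that $s_{\beta_{j_1}}\cdots s_{\beta_{j_n}}v=x_{w,d}$. It is a convergent series of positive terms.
\end{theo}

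\begin{proof}
Proposition 3 gives $\pi_*\ev^*[X^w]=[Y]$. The lowest order terms in Proposition 1 give $[Y](z^\lambda)=\sum_E\prod_{j\in E}\beta_j$, summed over the reduced subwords with product $y_\mu$. By \eqref{length}, such a subword omits $n$ letters. Omitting the letters $j_1<\dots<j_n$ leaves the product $s_{\beta_{j_1}}\cdots s_{\beta_{j_n}}y_\lambda$. For $k\gg0$, Lemma 2 gives $y_\mu=x_{w,d}v^{-1}y_\lambda$. So $[Y](z^\lambda)$, divided by the Euler class of $N$, is the part of the stated series where $j_n\le l(y_\lambda)$.

Now carry out the localization of Proposition 4 in cohomology. The term $e=0$ is the left side of the theorem. For $e\ne0$, the fixed components of $M'_e(v)$ do not depend on $k$. By \eqref{shift}, each of their normal weights is a nonzero constant or tends to $\pm\infty$ with $k$. The weight found at the end of that proof tends to infinity. So these terms tend to zero.
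\end{proof}

\section{The basis $\psi^w$ and Kac--Moody groups}

Let $P=B$. The dual of the class $\psi^w$ of \cite{Wi} is the class of the ideal sheaf of the boundary of $X^w$, namely $\xi^w=\sum_{w'\ge w}(-1)^{l(w')-l(w)}\cO^{w'}$. By Theorem 1, $S_d(\xi^w)(v)$ is the right side of \eqref{main}, summed over all $D$ such that $u(D)v=w't_d$ for some $w'\ge w$ in $W$. Again nothing cancels.

Formula \eqref{GW} holds on $G/B$ for every Kac--Moody group. In that setting, let $d$ be a degree supported on a subdiagram $K$ of finite type. Write $v=v'v''$, with $v''\in W_K$ and $v'$ shortest in $vW_K$. All curves of degree $d$ through $v$ lie in the finite-dimensional flag variety $v'P_K/B$, so $S_d(\cO^w)(v)$ is defined. Applying \eqref{GW} to concatenated reduced words expands the restriction of $\cO^w$ to this variety in the translated Schubert classes. We get
\[
S_d(\cO^w)(v)=\sum_{x\in W_K}\ \sum_{\Dem(E)*x=w}(-1)^{l(w)-l(x)}\prod_{j\in E}(e^{-\beta_j}-1)\cdot v'\bigl(S_d(\cO^x)(v'')\bigr).
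\]
Here $E$ runs over sets of positions in a reduced word of $v'$, and Theorem 1 for $P_K/B$ computes the last factor. For degrees whose support is not of finite type, the method does not apply and I have no formula.

\end{document}
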